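# Peeling by inclusion–exclusion: a short proof of the fixed-point theorem for spatially-coupled split-component codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Zhang, Truhachev and Kschischang identifies the states at which iterative erasure decoding of a spatially-coupled split-component code stops with the fixed points of a vector recursion. We give a short proof whose only outside tool is Azuma's inequality. We count the constraints in which a prescribed set of at least $d$ bits is still entirely erased, where $d$ is the component distance. Each such count obeys its own scalar contraction, and inclusion–exclusion then gives the recursion. The proof covers every decoding schedule and the whole run, with exponentially small failure probability.

## 1. Introduction

### Previous proofs

The result is Theorem 3 of [1]. The proof there cuts the coupled chain into single-interleaver ensembles by freezing the neighbouring positions. It applies Wormald's theorem [2] to each piece and solves a system of differential equations, following Luby et al. [3]. It then recombines the pieces by a product formula, repeats this in rounds, and makes a Poisson approximation. Warnke [4] shortened the proof of Wormald's theorem, but this does not affect the other steps.

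I know of no other written proof for this ensemble. Two methods are available for related models.

- **Density evolution** [5] treats a bounded number of iterations. Häger, Pfister, Graell i Amat and Brännström [6] apply it to deterministic generalized product codes. By itself it does not show that an unlimited decoder stops at the fixed point. That takes substantial further work, as in Riordan [7], or in Cooley, Lee and Ravelomanana [8] under a stability hypothesis.
- **Death processes.** The simplest argument I know for a result of this kind is Janson and Luczak's proof [9] of the $k$-core theorem of Pittel, Spencer and Wormald [10]. In our terms it treats one position and variables of degree two, with general constraint degrees. It uses a continuous-time embedding, a recolouring of half-edges, the Glivenko–Cantelli theorem and three lemmas on death processes. A direct extension to a coupled chain would need a separate clock at each position.

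### What is new

The proofs in [1, 3, 9] follow the number of constraints of each exact degree, and these numbers feed into one another. We follow instead the number of constraints whose erased set *contains* a given set $S$ with $|S|\ge d$. The expected change of this number is a multiple of the number itself, so it can be estimated alone.

This one estimate handles the channel, the coupling and the end of decoding together. No differential equations, auxiliary processes, tree approximations, decoupling or rounds are needed. The whole proof is in Sections 3–5. It also gives the exact recursion at finite component length and turns the Poisson approximation of [1] into a limit theorem.

Several ingredients are borrowed. Exposing the graph while peeling, and counting recoverable edges by subtraction, are standard [3, 9, 10]. So is the observation that unrecoverable constraints lose edges only at random. Following the joint survival of sets is an idea from epidemic theory (Picard and Lefèvre [11]). The alternating sums that solve the differential equations in [3] are an analytic counterpart of our inclusion–exclusion.

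## 2. Statement

Write $[a]=\{0,\dots,a-1\}$. Vector inequalities are coordinatewise, and distances are in the maximum norm.

### The ensemble

Fix integers $L,w\ge1$, $v\ge2$ and $n\ge d\ge2$, with $w\mid n$. Here $n$ and $d$ are the length and distance of the component code. Let $M\to\infty$ with $N=Mn/v$ an integer.

There are $M$ constraints at each index $j\in[L+w-1]$. Each has $n$ half-edges, or *sockets*, labelled by $s\in[n]$. Socket $s$ lies at *position*
$$k(j,s)=j-\lfloor sw/n\rfloor .$$
Sockets with position outside $[L]$ are discarded. Each position $k\in[L]$ then has $Mn=vN$ sockets. An independent uniform bijection, the interleaver, joins them to the half-edges of $N$ variables of degree $v$.

The channel erases each variable independently with probability $p\in(0,1]$. The received variables are removed with their sockets.

### The decoder

A socket that is still present is *recoverable* if its constraint has fewer than $d$ present sockets. Otherwise it is *stuck*. A decoder step chooses a recoverable socket and removes its variable, with all $v$ sockets of that variable. The choice may depend in any way on the earlier removals and on independent randomness. Decoding ends when no socket is recoverable.

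The parallel decoder of [1, Algorithm 1] is one such schedule. In each iteration, list the recoverable sockets and process them in turn, skipping those already removed.

Let $N_k$ be the number of variables erased at position $k$, and let $m_k$ be the number currently remaining. The *state* of the decoder is described by
$$x_k=\Big(\frac{m_k}{N_k}\Big)^{1/v},\qquad r_k=\frac{\#\{\text{recoverable sockets at position }k\}}{pMn}.$$
Put $x_k=0$ if $N_k=0$ or $k\notin[L]$. Let $X$ be the final value of $x\in[0,1]^L$.

### The recursion

Define $F,G:[0,1]^L\to[0,1]^L$ by
$$F_k(x)=\frac1w\sum_{\tau\in[w]}\Pr\Big[\sum_{\gamma\in[w]}\operatorname{Bin}\big(\tfrac nw-\mathbb I[\gamma=\tau],\;p\,x_{k+\tau-\gamma}^{v-1}\big)\ge d-1\Big],$$
$$G_k(x)=\frac1w\sum_{\tau\in[w]}\Pr\Big[\operatorname{Po}\Big(\frac{np}{w}\sum_{\gamma\in[w]}x_{k+\tau-\gamma}^{v-1}\Big)\ge d-1\Big],$$
where the binomials are independent.

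The map $F$ is the binomial expression in [1, Proposition 2], and $G$ is its Poisson approximation. In the notation of [1], $G(x)=A\mathbf g(A^T\mathbf f(x,p))$, where
$$f(x,p)=px^{v-1},\qquad g(y)=\Pr[\operatorname{Po}(ny)\ge d-1],\qquad A_{kj}=\tfrac1w\,\mathbb I[j-k\in[w]].$$
The substitutions $y=A^T\mathbf f(x,p)$ and $x=A\mathbf g(y)$ match the fixed points of $G$ bijectively with those of the recursion $y\mapsto A^T\mathbf f(A\mathbf g(y),p)$ of [1, Theorem 3].

Let $\Phi$ be $F$ or $G$. It is continuous and nondecreasing. Its iterates from the initial condition $(1,\dots,1)$ therefore decrease to a fixed point $x^*$. By induction, every $x$ with $x\le\Phi(x)$ satisfies $x\le x^*$. In particular, $x^*$ is the greatest fixed point and is nondecreasing in $p$. Let $x^-$ be its left limit in $p$. Then $x^-=x^*$ for all but countably many $p$.

**Theorem 1.** *Let $\Phi=F$. For every $\varepsilon>0$ there is $\delta>0$ such that the following hold with probability $1-e^{-\Omega(M)}$.*

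**(a)** *Throughout decoding, for all $k\in[L]$,*
$$\big|\,r_k-x_k^{v-1}\big(x_k-\Phi_k(x)\big)\big|\le\varepsilon .$$

**(b)** *The fixed points of the decoder and of $\Phi$ are equivalent. Throughout decoding, if $\|r\|\le\delta$, then $x$ is within $\varepsilon$ of a fixed point of $\Phi$. Conversely, if $x$ is within $\delta$ of a fixed point of $\Phi$, then $\|r\|\le\varepsilon$.*

**(c)** *The final state satisfies $x^--\varepsilon\le X\le x^*+\varepsilon$.*

**Theorem 2 (Poisson form).** *Fix $c>0$ and let $p=c/n$, so that $G$ does not depend on $n$. For every $\varepsilon>0$ there are $\delta>0$ and $n_0$ such that, for each $n\ge n_0$, statements (a)–(c) hold for $\Phi=G$ with probability $1-e^{-\Omega(M)}$.*

By the Borel–Cantelli lemma, Theorem 1 gives almost sure statements as $M\to\infty$. For every $p$, the distance from $X$ to the set of fixed points of $F$ tends to zero. If $x^-=x^*$, then $X\to x^*$, and the fraction $m_k/N$ of variables left erased tends to $p(x_k^*)^v$.

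When $x^-=x^*$, the decoder really does stop on reaching a fixed point. Indeed, a state $x$ within $\varepsilon$ of any fixed point satisfies $X\le x\le x^*+\varepsilon\le X+2\varepsilon$. At a jump of $x^*$ we do not decide which fixed point between $x^-$ and $x^*$ is reached.

As [1] notes, its Poisson step is exact only as $n\to\infty$. Section 5 shows that this limit cannot be dropped. Theorems 1 and 2 are thus the precise forms of [1, Theorem 3] before and after that step.

## 3. Counting intact constraints

We use Azuma's inequality [12]: a martingale with $Y_0=0$ and increments bounded by $K$ satisfies
$$\Pr[|Y_t|\ge a]\le2e^{-a^2/(2tK^2)}.$$
Write $U\approx V$ if, for every $\varepsilon>0$, with probability $1-e^{-\Omega(M)}$ we have $|U-V|\le\varepsilon$ throughout decoding. For example, $N_k/N\approx p$. Constants in $O(\cdot)$ depend only on $n$, $v$ and $L$.

Set $q_k=(N_k/N)\,x_k^{v-1}$ for $k\in[L]$, and $q_k=0$ otherwise.

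**Lemma.** *Fix an index $j$ and a set $S\subseteq[n]$ with $|S|\ge d$. Call a constraint at index $j$ intact if all its sockets with labels in $S$ are present. The number $Z$ of intact constraints satisfies*
$$\frac ZM\approx\prod_{s\in S}q_{k(j,s)} .$$

*Proof.* If $S$ contains the label of a discarded socket, both sides vanish. Assume it does not.

**Exposure.** Condition on which variables are erased. Start from the full graph and remove the received variables one at a time, in *channel steps*. Then run the decoder. Reveal the sockets of a variable only when it is removed. Every choice depends only on what has been revealed, so the unrevealed parts of the interleavers remain uniform.

Consider a step at position $k$, with $m$ variables remaining there. A channel step removes $u=v$ random sockets. A decoder step removes the chosen socket and $u=v-1$ random other sockets. In both cases the $u$ sockets are drawn uniformly without replacement from a pool of size $v(m-1)+u$.

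Extend $q_k$ to the channel steps by $q_k=m_k/N$. The two definitions agree when decoding starts. Then $q_k$ starts at $1$, and a step of either kind at position $k$ multiplies it by $(1-1/m)^{u/v}$.

Put $z=M\prod_{s\in S}q_{k(j,s)}$, so that initially $Z=z=M$. If $i$ labels of $S$ lie at position $k$, the step multiplies $z$ by
$$\lambda=(1-1/m)^{iu/v}\in[0,1],$$
where $\lambda=1$ if $i=0$.

**One step.** Let $Z'$ be the next value of $Z$, and put $e=Z'-\lambda Z$. We claim that
$$\mathbb E[e\mid\text{past}]=O(1/m),\qquad e=O(1).\tag{1}$$
If $i=0$, then $e=0$. Otherwise $Z\le vm$, since each intact constraint has a present socket at position $k$.

An intact constraint has at least $d$ present sockets, so *none of them is the one chosen by the decoder*. Its $i$ relevant sockets are therefore all in the pool, and it stays intact with probability
$$\prod_{h=1}^{u}\Big(1-\frac{i}{v(m-1)+h}\Big)=1-\frac{iu}{vm}+O(m^{-2})=\lambda+O(m^{-2}).$$
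Multiplying by $Z\le vm$ gives the first part of (1). The second follows from $|Z'-Z|\le v$ and $(1-\lambda)Z=O(1)$.

**Summing the errors.** There are at most $LN$ steps. Pad the run to this length with idle steps having $\lambda=1$ and $e=0$. Let $W_t=e_1+\dots+e_t$.

Each pair $(k,m)$ occurs at most once. So by (1), $W_t$ differs by $O(\log M)$ from a martingale with bounded increments. Azuma's inequality and a union bound over $t$ give
$$\max_t|W_t|\le\varepsilon M/2$$
with probability $1-e^{-\Omega(M)}$, uniformly in the erasure pattern.

The deviation $D=Z-z$ satisfies $D_0=0$ and $D_t=\lambda_tD_{t-1}+e_t$. Hence
$$W_t-D_t=\lambda_t\,(W_{t-1}-D_{t-1})+(1-\lambda_t)\,W_{t-1}.$$
The right side is a convex combination, so induction gives $|W_t-D_t|\le\varepsilon M/2$. Thus $|D_t|\le\varepsilon M$ for all $t$. ∎

## 4. Proof of Theorem 1

### Part (a): inclusion–exclusion

Fix $j$ and $s$ with $k=k(j,s)\in[L]$. For a constraint at index $j$, let $\xi_S$ be the indicator that all sockets with labels in $S$ are present. Socket $s$ is stuck exactly when some $d$-set containing $s$ is entirely present. Since $\xi_S\xi_T=\xi_{S\cup T}$,
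$$\mathbb I[s\text{ is stuck}]=1-\prod_{S\ni s,\ |S|=d}(1-\xi_S)=\sum_{|S|\ge d}a_S\,\xi_S\tag{2}$$
for some integers $a_S$ that do not depend on $M$.

Average (2) over the $M$ constraints at index $j$ and apply the lemma. The fraction in which $s$ is stuck is
$$\approx\sum_{|S|\ge d}a_S\prod_{s'\in S}q_{k(j,s')} .$$
This sum is also the expectation of (2) when each socket $s'$ is present *independently* with probability $q_{k(j,s')}$. It therefore equals
$$q_k\cdot\Pr[\text{at least }d-1\text{ of the other sockets are present}],$$
with the probability computed in that independent model.

Now sum over the pairs $(j,s)$ at position $k$. There are $n/w$ of them for each $j=k+\tau$ with $\tau\in[w]$. Since $q_l\approx px_l^{v-1}$ for every $l$, the definition of $F$ gives
$$\frac{\#\{\text{stuck sockets at position }k\}}{Mn}\approx p\,x_k^{v-1}F_k(x).$$
The number of present sockets at position $k$ is $vm_k$, and $vm_k/(Mn)=(N_k/N)x_k^v\approx px_k^v$. Subtracting and dividing by $p$ proves (a).

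### Parts (b) and (c): monotonicity

Let $\eta\in(0,1)$ be small, depending only on $\varepsilon$ and $\Phi$, and put $\delta=\eta^v$. With probability $1-e^{-\Omega(M)}$, part (a) holds with error $\delta$, and $N_k\ge1/\delta$ for all $k$. The rest of the argument is deterministic.

The state starts at $(1,\dots,1)$. Each step lowers one coordinate, by at most $N_k^{-1/v}\le\eta$. We claim that throughout decoding
$$\Phi_k(x)\le x_k+3\eta.\tag{3}$$
If $x_k\ge\eta$, then (a) and $r_k\ge0$ give $\Phi_k(x)\le x_k+\eta$. If $x_k<\eta$, let $x'\ge x$ be the last earlier state with $x'_k\ge\eta$. Then $x'_k<2\eta$, so $\Phi_k(x)\le\Phi_k(x')\le3\eta$. This proves (3).

**Part (b).** Suppose $\|r\|\le\delta$. Whenever $x_k\ge\Phi_k(x)$, part (a) gives
$$(x_k-\Phi_k(x))^v\le x_k^{v-1}(x_k-\Phi_k(x))\le2\eta^v .$$
Together with (3), this yields $\|x-\Phi(x)\|\le3\eta$. By compactness, $\|x-\Phi(x)\|$ is bounded away from zero on the points at distance at least $\varepsilon$ from all fixed points. So, for small $\eta$, the state is within $\varepsilon$ of a fixed point.

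Conversely, (a) gives $\|r\|\le\|x-\Phi(x)\|+\delta$. By uniform continuity, this is at most $\varepsilon$ if $x$ is within $\delta$ of a fixed point and $\eta$ is small.

**Part (c).** At the end $r=0$. By (b), $X$ is within $\varepsilon$ of a fixed point, so $X\le x^*+\varepsilon$.

For the lower bound, take $\theta\in(0,1)$ and let $b$ be the greatest fixed point at erasure probability $\theta^{v-1}p$. Since $\Phi$ depends on $p$ and $x$ only through the products $px_l^{v-1}$, we have $\Phi(\theta b)=b$. Fix $\theta$ so close to $1$ that $\theta b\ge x^--\varepsilon$. Take $\eta$ so small that $4\eta<(1-\theta)b_k$ whenever $b_k>0$.

Initially $x\ge\theta b$. Suppose some step is the first to break this inequality, in coordinate $k$. Then $b_k>0$. Just before that step, $x\ge\theta b$ and $x_k<\theta b_k+\eta$. By (3),
$$b_k=\Phi_k(\theta b)\le\Phi_k(x)\le x_k+3\eta<\theta b_k+4\eta<b_k,$$
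a contradiction. Hence $X\ge\theta b\ge x^--\varepsilon$. ∎

## 5. Proof of Theorem 2

Each probability in $F_k$ concerns $n-1$ independent Bernoulli trials with means at most $p$. Restoring the omitted $n$th trial changes it by at most $p$. A Bernoulli variable and a Poisson variable with the same mean $q$ can be coupled to differ with probability $q(1-e^{-q})\le q^2$. Replacing all $n$ trials in this way gives
$$\|F(x)-G(x)\|\le p+np^2\qquad\text{for all }x.\tag{4}$$

Choose $\eta$ and $\delta$ as in Section 4 for $\Phi=G$. They do not depend on $n$. For $p=c/n$ and large $n$, the right side of (4) is $(c+c^2)/n\le\delta/2$. Theorem 1(a) with error $\delta/2$ then gives (a) for $G$ with error $\delta$. The deterministic argument of Section 4 gives (b) and (c). ∎

**Why $n\to\infty$ is needed.** Fix $n$ with $n/w>d$, and let $x=(p,\dots,p)$. Then
$$F_k(x)\ge\Pr[\operatorname{Bin}(d,p^v)\ge d-1]=1-O((1-p)^2)\ge p$$
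for all $p$ close to $1$. For such $p$, the greatest fixed point of $F$ and its left limit are at least $p$ in every coordinate. Theorem 1 gives $X_k\ge p-o(1)$ almost surely. But $G_k\le1-e^{-n}$ everywhere. So at fixed $n$, for all $p$ close enough to $1$, the decoder stops away from every fixed point of $G$. At finite $n$ the exact recursion is $F$, and (4) bounds the error made by using $G$.

## 6. Complements

Nothing in this section is needed for Theorems 1 and 2.

**Threshold and complete recovery.** Take $\Phi=F$ and let $p^*=\sup\{p\in[0,1]:x^*=0\}$. By Theorem 1(c), almost surely $o(M)$ erasures remain if $p<p^*$, and $\Omega(M)$ remain if $p>p^*$.

If $p<p^*$ and $(v,d)\ne(2,2)$, then with probability tending to one no erasure remains. This follows from the usual first-moment bound for small cores, as in [9]. A final graph with $a\ge1$ variables has all its $va$ sockets in at most $h=\lfloor va/d\rfloor$ constraints. For a small constant $\beta$ and $a\le\beta M$, such a configuration exists with probability at most
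$$\binom{LN}{a}\binom{(L+w-1)M}{h}\Big(\frac hM\Big)^{va}\le\Big(K\,(a/M)^{\,v-1-v/d}\Big)^a ,$$
where $K$ depends only on the fixed parameters. The exponent $v-1-v/d$ is positive. For small $\beta$, each term is at most $2^{-a}$ and tends to zero for fixed $a$. The sum over $1\le a\le\beta M$ therefore tends to zero.

**Mixtures** ([1, Theorem 4]). Suppose each index carries finitely many kinds of component code, with kind $i$ owning a fixed fraction $\rho_i$ of the sockets. Apply the lemma and (2) to each kind separately and add the counts. This proves Theorem 1 with $\Phi=\sum_i\rho_iF^{(i)}$, where $F^{(i)}$ is the map for kind $i$. Applying (4) to each term gives the Poisson recursion stated in [1].
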